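\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{Hall's conjecture on acute triangles \\ for ellipsoids and for nearly elliptic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall conjectured that three random points in a convex body are most likely to form an acute triangle when the body is a ball. We prove this for all ellipsoids in every dimension. We also prove it for an explicit affine invariant class of planar convex bodies, which contains every body within Banach--Mazur distance $1.025$ of the disk. No symmetry or smoothness is assumed. The conjecture for general convex bodies is not settled here.
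\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be a convex body, and let $P(K)$ be the probability that three independent uniform points of $K$ are the vertices of an acute triangle. For a disk $D$, a classical computation of Woolhouse gives
$$P(D)=\frac4{\pi^2}-\frac18=0.2802\ldots.$$
Hall \cite{H} treated balls of every dimension and proposed the following.

\begin{conjecture}\label{Hall}
Among the convex bodies in $\R^n$, balls maximize $P$.
\end{conjecture}

The functional $P$ is invariant under similarities but not under affine maps, so the conjecture has content already for ellipsoids. Our first result covers this case, and also Gaussian triangles with arbitrary covariance.

\begin{theorem}\label{Thm1}
Let $n\ge2$, let $X,Y,Z$ be independent points of $\R^n$ with a common radially nonincreasing density, and let $M$ be an invertible matrix. The triangle $MX,MY,MZ$ is at most as likely to be acute as the triangle $X,Y,Z$, with equality only if $M$ is a similarity. In particular, balls are the only maximizers of $P$ among ellipsoids.
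\end{theorem}

For a planar convex body $K$, let $\Sigma_K$ be the covariance matrix of a uniform point of $K$, and set
$$\varepsilon(K):=\frac{4\pi\sqrt{\det\Sigma_K}}{|K|}-1.$$
This is an affine invariant. It is nonnegative and vanishes only for ellipses; see \eqref{polar}. Our main result is the following.

\begin{theorem}\label{Thm2}
Let $K\subset\R^2$ be a convex body with $\varepsilon(K)\le 1/1600$. Then
$$P(K)\le \frac4{\pi^2}-\frac18-\frac{\varepsilon(K)}{300}.$$
Moreover, $P(K)=P(D)$ only if $K$ is a disk.
\end{theorem}

\begin{corollary}\label{Cor}
Suppose that $\mathcal E\subset K\subset 1.025\,\mathcal E$ for some ellipse $\mathcal E$ centered at the origin. Then $P(K)\le P(D)$, with equality only for disks.
\end{corollary}

These results fall short of Conjecture \ref{Hall}. In the plane $\varepsilon(K)$ can be as large as $0.209\ldots$, its value for triangles, and we prove no case of the conjecture with $\varepsilon(K)>1/1600$.

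\smallskip

The proof of Theorem \ref{Thm2} has four steps. We normalize $|K|=1$.

\subsubsection*{Step 1. An exact formula}
We write
$$P(K)=\frac58-\frac34E(K)-\frac34\int_0^{2\pi}\big(V(\theta)-R(\theta)\big)\d\theta.$$
Here $E(K)=\|\one_K*\one_{-K}\|_2^2$ is an affine invariant, $V(\theta)$ is the variance of the midpoints of the chords of direction $\theta$, and $R(\theta)\ge0$ is a remainder.

\subsubsection*{Step 2. The variance controls the remainder}
The quotient $R(\theta)/V(\theta)$ is bounded by a measure of the asymmetry of $K$ about an axis of direction $\theta$.

\subsubsection*{Step 3. A lower bound for $E$}
The functional $E$ is convex in $\one_K$. Its tangent at the disk gives $E(K)\ge E(D)-0.42\,\varepsilon(K)$.

\subsubsection*{Step 4. Removing the eccentricity}
Step 2 is useless for an elongated body. However, $V(\theta)-R(\theta)$ can only decrease when the chords slide towards their Steiner symmetric position. For each $\theta$ we slide them until Step 2 applies. This shows that the integral in Step 1 is at least $0.425\,\varepsilon(K)$, which outweighs the loss in Step 3.

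\smallskip

The closest earlier work is that of Khan \cite{K}. He proved that the disk and the three-dimensional ball are weak local maximizers of $P$, and that planar bodies with a sufficiently large isoperimetric ratio satisfy Hall's inequality. The bodies in Theorems \ref{Thm1} and \ref{Thm2} may have any eccentricity, so they need be neither nearly round nor thin. Exact values are known for rectangles \cite{L} and for standard Gaussian triangles \cite{ES}. For the history of the question, see \cite{G}.

\section{Proof of Theorem \ref{Thm1}: Ellipsoids}

Let $f$ be the common density. The pair $(v,w)=(X-Z,Y-Z)$ has density
$$\varphi(v,w)=\int_{\R^n}f(z)f(z+v)f(z+w)\d z.$$
When $f$ is uniform on a ball, the inequality in the next lemma is a case of Gromov's theorem on intersections of balls \cite{Gr}. We use the two-point reflection argument familiar from rearrangement theory \cite{BT}.

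\begin{lemma}\label{reflection}
If $v\cdot w>0$, then $\varphi(v,w)\ge\varphi(v,-w)$. Moreover, $\varphi(tv,tw)>\varphi(tv,-tw)$ for all $t$ in some nonempty open subinterval of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $z^*$ be the reflection of $z$ in $w^\perp$. The function $f(z)\big(f(z+w)-f(z-w)\big)$ is odd under $z\mapsto z^*$. Hence
\begin{equation}\label{twopoint}
\varphi(v,w)-\varphi(v,-w)=\int_{z\cdot w<0}f(z)\big(f(z+v)-f(z^*+v)\big)\big(f(z+w)-f(z-w)\big)\d z.
\end{equation}
For $z\cdot w<0$ we have $|z+w|<|z-w|$ and
$$|z^*+v|^2-|z+v|^2=-\frac{4(z\cdot w)(v\cdot w)}{|w|^2}>0.$$
Thus the integrand in \eqref{twopoint} is nonnegative.

Choose $\rho>0$ such that $f(a)>f(b)$ whenever $|a|<\rho<|b|$. Any positive point in the support of the radial derivative of $f$ has this property. At $z=-(v+w)/2$ we have $z\cdot w<0$ and
$$|z+v|=|z+w|<|z|<\min\{|z-w|,|z^*+v|\}.$$
Dilate $v,w,z$ by a common factor so that $\rho$ lies strictly between the last two quantities. The integrand in \eqref{twopoint} is then positive near $z$. The admissible factors form an open interval.
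\end{proof}

Let $q(M)$ be the probability that the angle at $MZ$ is obtuse, that is, that $Mv\cdot Mw<0$. The probability of an acute triangle is $1-3q(M)$. In the region $v\cdot w<0<Mv\cdot Mw$ we substitute $w\mapsto-w$, and obtain
$$q(M)-q(\mathrm{Id})=\iint_{v\cdot w\,>\,0\,>\,Mv\cdot Mw}\big(\varphi(v,w)-\varphi(v,-w)\big)\d v\d w.$$
This is nonnegative by Lemma \ref{reflection}. If $M$ is not a similarity, there are orthogonal vectors $v,w$ with $Mv\cdot Mw<0$. The domain of integration is then a nonempty open cone in $\R^{2n}$. The second part of the lemma shows, in polar coordinates, that the integral is positive. This proves Theorem \ref{Thm1}.

\section{Chords and covariograms}

From now on, $K\subset\R^2$ is a convex body of area $1$ with centroid at the origin, and $D$ is the centered disk of area $1$. The covariogram of $K$ \cite{M} is $g(v)=|K\cap(K-v)|$. It has integral $1$. We put
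$$E(K):=\int_{\R^2}g(v)^2\d v.$$

Fix a unit vector $\theta$, which we identify with its angle. Use orthonormal coordinates $(x,y)$ in which $\theta=(1,0)$. Let $L(y)$ be the length of the horizontal chord of $K$ at height $y$, and let $m(y)$ be the abscissa of its midpoint. Set
$$H(\theta):=\frac1{12}\int L^3\d y,\qquad V(\theta):=\int L\,m^2\d y.$$
Since $g(r\theta)=\int(L-r)_+\d y$, we have
\begin{equation}\label{moments}
\int_Kx^2=H(\theta)+V(\theta),\qquad\int_0^\infty g(r\theta)\,r\d r=2H(\theta),\qquad\int_0^{2\pi}H(\theta)\d\theta=\frac12.
\end{equation}

For measurable sets $F,G\subset\R^2$, let $[F,G]$ be the four-dimensional measure of
$$\{(a,b)\in F\times G:\ a\cdot\theta<b\cdot\theta\}.$$
For $r>0$, consider the lens and the two crescents
$$S=K\cap(K-r\theta),\qquad C_1=K\setminus S,\qquad C_2=(K-r\theta)\setminus S.$$
Define
$$R(\theta):=2\int_0^\infty[C_1,C_2]\,r\d r,\qquad\Lambda_K(\theta):=V(\theta)-R(\theta).$$
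For the disk, $m=0$ and $C_1$ lies to the right of $C_2$. Hence $\Lambda_D=0$.

\begin{lemma}\label{formula}
We have
$$P(K)=\frac58-\frac34E(K)-\frac34\int_0^{2\pi}\Lambda_K(\theta)\d\theta.$$
\end{lemma}

\begin{proof}
Write $Y=X+r\theta$. Then $X,Y\in K$ means $X\in S$. The triangle $XYZ$ is obtuse at $X$ if and only if $Z\cdot\theta<X\cdot\theta$. It is obtuse at $Y$ if and only if $X\cdot\theta<(Z-r\theta)\cdot\theta$. Therefore
\begin{equation}\label{obtuse}
\frac23\big(1-P(K)\big)=\int_0^{2\pi}\!\!\int_0^\infty N(r,\theta)\,r\d r\d\theta,\qquad N(r,\theta):=[K,S]+[S,K-r\theta].
\end{equation}
We expand the brackets using $K=S\cup C_1$, $K-r\theta=S\cup C_2$ and $[S,S]=\frac12g(r\theta)^2$. This gives
$$N(r,\theta)=\tfrac12g(r\theta)^2+[K,K-r\theta]-[C_1,C_2].$$
The middle term is the probability that $(Y-X)\cdot\theta>r$ for independent uniform points $X,Y\in K$. Its integral against $r\d r$ is thus $\frac12\int_Kx^2$. By \eqref{moments},
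\begin{equation}\label{direction}
2\int_0^\infty N(r,\theta)\,r\d r=\int_0^\infty g(r\theta)^2\,r\d r+H(\theta)+\Lambda_K(\theta).
\end{equation}
Now integrate in $\theta$, and use \eqref{moments} and \eqref{obtuse}.
\end{proof}

For $0\le\tau\le1$, let $K_\tau$ be the body whose chord at height $y$ has length $L(y)$ and midpoint $\tau m(y)$. This is the usual movement of parallel chords from the Steiner symmetral $K_0$ to $K_1=K$; compare \cite{RS}. The body $K_\tau$ is convex, because
$$\frac L2\pm\tau m=\frac{1+\tau}2\Big(\frac L2\pm m\Big)+\frac{1-\tau}2\Big(\frac L2\mp m\Big)$$
is concave for both signs. It has area $1$ and centroid at the origin.

\begin{lemma}\label{sliding}
The function $\tau\mapsto\Lambda_{K_\tau}(\theta)$ is nondecreasing on $[0,1]$.
\end{lemma}

\begin{proof}
The quantities $g(r\theta)$ and $H(\theta)$ do not depend on $\tau$. By \eqref{direction}, it suffices to show that $g(r\theta)-N(r,\theta)$ is nonincreasing in $\tau$. This difference is the measure of the pairs $(X,Z)$ such that $X$, $X+r\theta$ and $Z$ belong to $K_\tau$ and $0\le(Z-X)\cdot\theta\le r$. Let $\chi_a$ be the indicator function of $[-a/2,a/2]$. Slicing at the heights $y$ of $X$ and $y'$ of $Z$, we find that this measure equals
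$$\iint\big(\chi_{(L(y)-r)_+}*\chi_{L(y')}*\chi_r\big)\big(\tau(m(y)-m(y'))\big)\d y\d y'.$$
The convolution is even and nonincreasing on $[0,\infty)$, and the lemma follows.
\end{proof}

\section{The remainder}

In the same coordinates, write
$$K=\{(x,y):\ \alpha\le x\le\beta,\ -B(x)\le y\le T(x)\},$$
where $T$ and $B$ are concave. We measure the asymmetry of $K$ about the horizontal axis by
$$A(K,\theta):=\int_\alpha^\beta|T(x)-B(x)|\d x.$$

\begin{lemma}\label{crescents}
We have $R(\theta)\le2A(K,\theta)\,V(\theta)$.
\end{lemma}

\begin{proof}
Let $I_x=\{y:(x,y)\in K\}$ and fix $r>0$. The vertical sections of the two crescents have lengths
$$f_1(x)=|I_x\setminus I_{x+r}|,\qquad f_2(x)=|I_{x+r}\setminus I_x|.$$
Put
$$\Delta(r):=\int_{-\infty}^{-r/2}f_1+\int_{-r/2}^\infty f_2=\big|K\cap\{|x|>r/2\}\big|-g(r\theta).$$
By \eqref{moments}, $\int_0^\infty\Delta(r)\,r\d r=2\int_Kx^2-2H(\theta)=2V(\theta)$. It therefore suffices to prove that
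\begin{equation}\label{goal}
[C_1,C_2]=\iint_{x<x'}f_1(x)f_2(x')\d x\d x'\le\tfrac12A(K,\theta)\,\Delta(r).
\end{equation}
Only points $x,x'\in\Omega:=(\alpha,\beta-r)$ contribute, so we may assume that $r<\beta-\alpha$. On $\Omega$ the functions $f_1,f_2$ are continuous, and by concavity the functions
$$t(x)=T(x)-T(x+r),\qquad b(x)=B(x)-B(x+r)$$
are nondecreasing.

\smallskip
\noindent\emph{A monotone ratio.} We claim that
\begin{equation}\label{ratio}
f_1(x)f_2(x')\le f_1(x')f_2(x)\qquad(x,x'\in\Omega,\ x<x').
\end{equation}
The set of $x\in\Omega$ for which $I_x$ meets $I_{x+r}$ is an interval, possibly empty, since $S$ is convex. On this interval $f_1=t_++b_+$ is nondecreasing and $f_2=t_-+b_-$ is nonincreasing, so \eqref{ratio} holds there. On the closure in $\Omega$ of each complementary interval, $f_1(x)=|I_x|>0$ and $f_2(x)=|I_{x+r}|>0$. Their quotient is nondecreasing because $x\mapsto|I_x|$ is log-concave. Adjacent intervals share a point at which both functions are positive, so \eqref{ratio} holds on all of $\Omega$.

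Let $J=\{x\in\Omega:f_1(x)f_2(x)>0\}$. By \eqref{ratio}, only pairs $x,x'\in J$ contribute to \eqref{goal}. Let $u_i$ and $w_i$ be the integrals of $f_i$ over the parts of $J$ to the left and to the right of $-r/2$, respectively. Applying \eqref{ratio} within each part, we obtain
\begin{equation}\label{split}
[C_1,C_2]\le\tfrac12u_1u_2+\tfrac12w_1w_2+u_1w_2=\tfrac12u_1\int_Jf_2+\tfrac12w_2\int_Jf_1\le\tfrac12\Delta(r)\int_J(f_1+f_2).
\end{equation}

\smallskip
\noindent\emph{The mass above $J$.} For $x\in J$, neither of the intervals $I_x,I_{x+r}$ contains the other, so $t(x)b(x)<0$. Since $t$ and $b$ are both nondecreasing, only one of the two sign patterns can occur on $J$. After a reflection in the horizontal axis, we may assume that $t>0>b$ on $J$. Then $f_1\le t$ and $f_2\le-b$ on $J$, and
$$\int_J(f_1+f_2)\le\int_J(t-b)=\int_\alpha^\beta(T-B)\big(\one_J-\one_{J+r}\big)\le A(K,\theta).$$
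Together with \eqref{split}, this proves \eqref{goal}.
\end{proof}

\section{Bodies with nearly minimal moment of inertia}

Let $\pi^{-1/2}\rho$ be the radial function of $K$, and let $\langle\cdot\rangle$ denote the average over the circle. In polar coordinates,
\begin{equation}\label{polar}
\langle\rho^2\rangle=1,\qquad2\pi\int_K|z|^2\d z-1=\big\langle(\rho^2-1)^2\big\rangle,\qquad|K\triangle D|=\big\langle|\rho^2-1|\big\rangle.
\end{equation}
If $\Sigma_K$ is a multiple of the identity, the middle quantity equals $\varepsilon(K)$. Throughout this section we assume only that
\begin{equation}\label{near}
2\pi\int_K|z|^2\d z=1+\varepsilon,\qquad\varepsilon\le\frac1{1600}.
\end{equation}

\begin{lemma}\label{annulus}
We have $|K\triangle D|\le\sqrt\varepsilon$ and $0.9\le\rho\le0.9\sqrt2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{polar} and the Cauchy--Schwarz inequality. Dilate by $\sqrt\pi$, so that $D$ has radius $1$. Then $|D\setminus K|=|K\setminus D|\le\pi/80<0.04$.

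If $\rho<0.9$ somewhere, a supporting line of $K$ cuts from $D$ a cap of depth more than $0.1$. Such a cap contains a triangle of area $0.1\sqrt{0.19}>0.04$, which is impossible. So $K$ contains the centered disk of radius $0.9$.

Suppose that $K$ contains a point at distance $0.9\sqrt2$ from the origin. The two tangents from this point to the disk of radius $0.9$ are perpendicular. Hence $K\setminus D$ contains a right isosceles triangle of area $(0.9\sqrt2-1)^2>0.07$, which is again impossible.
\end{proof}

\begin{lemma}\label{asymmetry}
For every $\theta$ we have $A(K,\theta)\le3\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Let $s(x)=\int_{I_x}\operatorname{sgn}y\d y$. Since $D$ is symmetric about the horizontal axis, $\int|s|\le|K\triangle D|\le\sqrt\varepsilon$. Let $[\alpha_0,\beta_0]$ be the intersection of $K$ with this axis. On this interval $T-B=s$.

Suppose that $\beta_0<\beta$. The sections $I_x$ with $x>\beta_0$ all lie on one side of the axis, say above it, and there $s=T+B$. Let $h=-B(\beta)>0$. The function $-B$ is convex and vanishes at $\beta_0$, so
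$$\int_{\beta_0}^\beta(-B)\le\tfrac12h(\beta-\beta_0).$$
Lemma \ref{annulus} gives $\sqrt\pi\,\beta\ge0.9$ and $\pi(\beta^2+h^2)\le2\cdot0.9^2$. Hence $\sqrt\pi\,h\le0.9\le\sqrt\pi\,T(0)$. Also $T(\beta)\ge h$, so $T\ge h$ on $[0,\beta]$ by concavity. It follows that
$$\int_{\beta_0}^\beta s\ge\tfrac12h(\beta-\beta_0)\ge\int_{\beta_0}^\beta(-B),\qquad\text{and so}\qquad\int_{\beta_0}^\beta|T-B|=\int_{\beta_0}^\beta(s-2B)\le3\int_{\beta_0}^\beta|s|.$$
The same argument applies on $[\alpha,\alpha_0]$. Therefore $A(K,\theta)\le3\int|s|$.
\end{proof}

\begin{lemma}\label{energy}
We have $E(K)\ge E(D)-0.42\,\varepsilon$.
\end{lemma}

\begin{proof}
Let $K'=\sqrt\pi K$, let $D'$ be the unit disk, and let $U=\one_{D'}*\one_{D'}*\one_{D'}$.By Plancherel's theorem, $\|f*f(-\,\cdot)\|_2^2$ is a multiple of $\|\widehat f\|_4^4$ for real $f$, and hence is convex in $f$. The tangent inequality at $f=\one_{D'}$ reads
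\begin{equation}\label{tangent}
\pi^3\big(E(D)-E(K)\big)\le4\int(\one_{D'}-\one_{K'})\,U\le4\int_{K'\triangle D'}\big|U(|z|)-U(1)\big|\d z.
\end{equation}
Here $U$ is viewed as a function of the radius, and we used $|K'|=|D'|$.

The covariogram $G$ of $D'$ is radial, with $G'(d)=-\sqrt{(4-d^2)_+}$. Put $d^2=1+r^2-2r\cos\phi$. The divergence theorem and an integration by parts give
$$U'(r)=-2\int_0^\pi G(d)\cos\phi\d\phi=-2r\int_0^\pi\sqrt{(4d^{-2}-1)_+}\,\sin^2\phi\d\phi.$$
We use $d^2\ge4r\sin^2(\phi/2)$ and substitute $c=\cos(\phi/2)$ to get
$$|U'(r)|\le16r\int_0^1c^2\sqrt{(c^2+r^{-1}-1)_+}\d c.$$
For $r\ge1$ the square root is at most $c$, so $|U'(r)|\le4r$. For $0<r\le1$ it is at most $c+(r^{-1}-1)/(2c)$, so $|U'(r)|\le4$.

A ray on which $\rho\ge1$ thus contributes to the last integral in \eqref{tangent} at most
$$\int_1^\rho2(r^2-1)\,r\d r=\frac{(\rho^2-1)^2}2.$$
A ray on which $0.9\le\rho\le1$ contributes at most
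$$\int_\rho^14(1-r)\,r\d r=\frac{4(1+2\rho)}{3(1+\rho)^2}\cdot\frac{(\rho^2-1)^2}2\le1.035\,\frac{(\rho^2-1)^2}2.$$
By Lemma \ref{annulus} there are no other rays. We conclude from \eqref{polar} that $\pi^3\big(E(D)-E(K)\big)\le4.14\,\pi\varepsilon$. Since $4.14/\pi^2<0.42$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Thm2}: Nearly elliptic bodies}

Let $K$ have area $1$ and centroid at the origin, and let $\varepsilon=\varepsilon(K)\le1/1600$. Note that $K$ itself need not satisfy \eqref{near}.

\subsection{The affine invariant term}
Linear maps of determinant $1$ preserve $E$ and $\varepsilon$. One of them makes $\Sigma_K$ a multiple of the identity, and the image of $K$ then satisfies \eqref{near}. By Lemma \ref{energy},
\begin{equation}\label{first}
E(K)\ge E(D)-0.42\,\varepsilon.
\end{equation}

\subsection{The directional term}
Fix $\theta$, with coordinates $(x,y)$ as before, and set
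$$V_0(\theta):=\frac{\det\Sigma_K}{\int_Ky^2}-H(\theta).$$
Since
$$\frac{\det\Sigma_K}{\int_Ky^2}=\min_{a\in\R}\int_K(x-ay)^2=H(\theta)+\min_{a\in\R}\int L\,(m-ay)^2\d y,$$
we have $0\le V_0(\theta)\le V(\theta)$. Choose $\tau\in[0,1]$ with $\tau^2V(\theta)=V_0(\theta)$. The body $K_\tau$ then has midpoint variance $V_0(\theta)$, and
$$\Big(\int_{K_\tau}x^2\Big)\Big(\int_{K_\tau}y^2\Big)=\det\Sigma_K=\Big(\frac{1+\varepsilon}{4\pi}\Big)^2.$$

A map $(x,y)\mapsto(\lambda x,y/\lambda)$ makes these two moments equal, so the image of $K_\tau$ satisfies \eqref{near}. Such a map leaves $A(\,\cdot\,,\theta)$ unchanged. Lemma \ref{asymmetry} therefore gives $A(K_\tau,\theta)\le3\sqrt\varepsilon\le0.075$. We apply Lemma \ref{sliding}, and then Lemma \ref{crescents} to $K_\tau$, to obtain
$$\Lambda_K(\theta)\ge\Lambda_{K_\tau}(\theta)\ge0.85\,V_0(\theta).$$

For a positive definite matrix $\Sigma$ we have $\int_0^{2\pi}(\theta\cdot\Sigma\theta)^{-1}\d\theta=2\pi/\sqrt{\det\Sigma}$. With \eqref{moments}, this yields
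$$\int_0^{2\pi}V_0(\theta)\d\theta=2\pi\sqrt{\det\Sigma_K}-\frac12=\frac\varepsilon2.$$
Consequently,
\begin{equation}\label{second}
\int_0^{2\pi}\Lambda_K(\theta)\d\theta\ge0.425\,\varepsilon.
\end{equation}

\subsection{Conclusion}
We apply Lemma \ref{formula} to $K$ and to $D$, and insert \eqref{first} and \eqref{second}:
$$P(K)-P(D)\le\tfrac34(0.42-0.425)\,\varepsilon\le-\frac\varepsilon{300}.$$
If $P(K)=P(D)$, then $\varepsilon=0$ and $K$ is an ellipse. By Theorem \ref{Thm1}, it is a disk. This proves Theorem \ref{Thm2}.

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $\lambda=1.025$. To estimate the affine invariant $\varepsilon(K)$, we may assume that $\mathcal E$ is a disk and $|K|=1$. Let $\pi^{-1/2}\rho$ be the radial function of $K$ about the center of $\mathcal E$. Then $\langle\rho^2\rangle=1$ and $a\le\rho^2\le\lambda^2a$ for some $a>0$. Averaging the inequality $(\rho^2-a)(\lambda^2a-\rho^2)\ge0$ gives
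$$\langle\rho^4\rangle\le(1+\lambda^2)a-\lambda^2a^2\le\frac{(1+\lambda^2)^2}{4\lambda^2}.$$
Since $4\pi\sqrt{\det\Sigma_K}\le2\pi\operatorname{tr}\Sigma_K\le\langle\rho^4\rangle$, we get
$$\varepsilon(K)\le\Big(\frac{\lambda^2-1}{2\lambda}\Big)^2<\frac1{1600},$$
and Theorem \ref{Thm2} applies.
\end{proof}

\end{document}
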